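\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\AW}{\operatorname{AW}}
\newcommand{\Sk}{\operatorname{Sk}_q}
\newcommand{\Skst}{\operatorname{Sk}^{\mathrm{st}}_q}
\newcommand{\Skinv}{\operatorname{Sk}^{\mathrm{inv}}_q}
\newcommand{\Cen}{\mathfrak{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tf}{\tilde f}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
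\DeclareMathOperator{\ch}{ch}

\title[Askey--Wilson Algebras and Skein Algebras for Every $q$]{Higher Rank Askey--Wilson Algebras, Centralisers and Skein Algebras for Every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooke and Lacabanne identified the Askey--Wilson algebra $\AW(n)$ with the Kauffman bracket skein algebra of the $(n+1)$-punctured sphere for generic $q$. We show that this isomorphism holds over every commutative ring and for every $q$, and that $\AW(n)$ is the whole centraliser of $U_q(\mathfrak{sl}_2)$ in $U_q(\mathfrak{sl}_2)^{\otimes n}$ exactly when no $q^{2m}-1$ is a zero divisor. Our main result determines the centraliser at roots of unity, of any order and in any characteristic. It is generated by $\AW(n)$, the centre and the image of the integral of the small quantum group, and the isomorphism extends to it from an explicit algebra of stated skeins. Generators of the last kind are needed precisely when $n\geq3$. We also compute the Hilbert series of this algebra of stated skeins.
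\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a description by skeins of the centraliser
\[
\Cen(n)=\big\{\,X\in U^{\otimes n}\ \big|\ [\Delta^{(n-1)}(h),X]=0\text{ for all }h\in U\,\big\},\qquad U=U_q(\mathfrak{sl}_2),
\]
over any field and for any nonzero $q$.

The centraliser contains an intermediate Casimir element $\Lambda_A$ for each non-empty $A\subseteq\{1,\dots,n\}$. These elements generate the higher rank Askey--Wilson algebra $\AW(n)$. For $n=3$ they satisfy the relations of Zhedanov \cite{Zh,Hu}, and the definition for larger $n$ is due to Post and Walter \cite{PW} and to De Bie, De Clercq and van de Vijver \cite{DDV}. On the topological side there is the Kauffman bracket skein algebra $\Sk(\Sigma_{0,n+1})$ of the sphere with $n+1$ punctures. It is generated by simple closed curves $s_A$ indexed by the same sets \cite{Bu}. The main theorem of Cooke and Lacabanne \cite{CoLa} says that, over $\mathbb C(q^{1/4})$, the assignment $s_A\mapsto-\Lambda_A$ is an isomorphism
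\[
\Sk(\Sigma_{0,n+1})\xrightarrow{\ \sim\ }\AW(n).
\]

For generic $q$ this algebra is all of $\Cen(n)$, by the work of Baseilhac and Roche on quantum moduli algebras \cite{BR1,BR2}. At a root of unity the centraliser is larger. It is then a central localisation of the algebra of small quantum group invariants in the Alekseev moduli algebra. That algebra of invariants was studied recently by Baseilhac, Faitg and Roche \cite{BFR}, for complex roots of unity of odd order. They point out that it strictly contains the specialised skein algebra, and they determine its centre and its PI degree. As far as we know, no generators for it have been found when $n\geq3$.

\subsection*{The Isomorphism over an Arbitrary Ring}
We use the form of $U$ generated by $K^{\pm1}$, $e=(q-q^{-1})E$ and $f=(q-q^{-1})F$. It is the usual quantum group whenever $q-q^{-1}$ is invertible.

\begin{thm}\label{thm:ring}
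Let $R$ be a nonzero commutative ring with a unit $q^{1/2}$, and let $n\geq1$.
\begin{enumerate}
\item The assignment $s_A\mapsto-\Lambda_A$ is an isomorphism of $R$-algebras from $\Sk(\Sigma_{0,n+1})$ to $\AW(n)$.
\item The inclusion $\AW(n)\subseteq\Cen(n)$ is an equality if and only if $q^{2m}-1$ is a non-zero-divisor in $R$ for every $m\geq1$.
\end{enumerate}
\end{thm}

Part (1) is close to known results. Baseilhac and Roche \cite{BR1} identify the skein algebra with an algebra of invariants over a ring of Laurent polynomials, and show that the Alekseev map stays injective at complex roots of unity of odd order. The substance of this paper lies in the cases where the equality in part (2) fails.

\subsection*{The Centraliser at Roots of Unity}
Let $\Bbbk$ be a field in which $q^2$ has finite order $\ell\geq2$. (If $q^2=1$ then $U$ is commutative and $\Cen(n)=U^{\otimes n}$.) The subalgebra $Z_0=\Bbbk[e^\ell,f^\ell,K^{\pm\ell}]$ is central in $U$. Define the \emph{transfer} on $U^{\otimes n}$ through the adjoint action, by
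\[
\Tr X=E^{\ell-1}F^{\ell-1}\rhd X\quad\text{if }K\rhd X=X,
\]
and by $\Tr=0$ on the other eigenspaces of $K$.

For the topological side, regard $\Sigma_{0,n+1}$ as a disc with $n$ punctures and mark an edge on its boundary. Let $V$ be the two-dimensional module, with weight basis $x,y$. A tangle $T$ with $m$ endpoints on the edge, together with a state $v\in V^{\otimes m}$, gives an element $T(v)$ of L\^e's stated skein algebra $\Skst$. Let $\beta_j$ be the arc enclosing the first $j$ punctures. We define $\Skinv\subseteq\Skst$ to be the subalgebra generated by
\begin{itemize}
\item the tangles $T(v)$ whose state $v$ is $U$-invariant, which include all links;
\item the $3n$ elements $\beta_j(x\otimes x)^\ell$, $\beta_j(y\otimes x)^\ell$ and $\beta_j(y\otimes y)^\ell$.
\end{itemize}
The latter elements are central. Put $\zeta=\prod_{j}\beta_j(y\otimes x)^\ell$.

\begin{thm}\label{thm:main}
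Let $\Bbbk$ be any field, let $q^2$ have order $\ell\geq2$, and let $n\geq1$.
\begin{enumerate}
\item The centraliser is
\[
\Cen(n)=Z_0^{\otimes n}\cdot\AW(n)+\Tr\big(U^{\otimes n}\big).
\]
\item The map $s_A\mapsto-\Lambda_A$ extends to an isomorphism of algebras
\[
\Skinv[\zeta^{-1}]\xrightarrow{\ \sim\ }\Cen(n).
\]
\item If $\Bbbk$ has characteristic zero, every tangle with an invariant state is a linear combination of links and of tangles in the states
\[
D_{a,b}=\sum_u q^{-\operatorname{inv}(u)}\,u,\qquad a\equiv b\equiv-1\ (\mathrm{mod}\ \ell),\quad a\equiv b\ (\mathrm{mod}\ 2\ell).
\]
Here $u$ runs over the words with $a$ letters $x$ and $b$ letters $y$, and $\operatorname{inv}(u)$ counts the pairs of letters in which $x$ precedes $y$.
\end{enumerate}
\end{thm}

Part (1) gives an explicit finite set of generators (Corollary~\ref{cor:finite}). One might hope that the transfers are redundant, so that closed skeins and the centre account for everything. This is false in every positive rank.

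\begin{thm}\label{thm:sharp}
Let $q^2$ have order $\ell\geq2$. Then $\AW(n)$ and the centre of $U^{\otimes n}$ generate $\Cen(n)$ if and only if $n\leq2$. Moreover, any set of weight vectors generating $\Cen(n)$ as a module over $Z_0^{\otimes n}\AW(n)$ contains a vector of weight $2j\ell$ for each integer $j$ with $1\leq j\leq(n-1)(\ell-1)/\ell$.
\end{thm}

For complex roots of unity of odd order, the case $n=2$ can also be read off from \cite[Theorems 1.3 and 1.4]{BFR}.

\subsection*{Graded Dimensions}
We will see that $\Skinv$ is isomorphic, as a vector space, to the invariants in the $n$-th tensor power of the reflection equation algebra. That space is graded by weight and filtered by degree. Let $h(w,t)$ be the series whose coefficient of $w^it^d$ is the dimension of the associated graded space in weight $2i$ and degree $d$. For generic $q$ the series was found in \cite[Theorem 1.3]{CoLa}.

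\begin{thm}\label{thm:hilbert}
Let $q^2$ have order $\ell\geq2$, and let $\Pi$ be the operator which deletes every power $w^i$ with $\ell\nmid i$. Then
\begin{multline*}
(w^\ell-2+w^{-\ell})\,h(w,t)=\Pi\left[\frac{(w-2+w^{-1})(1+t)^n}{(1-t)^n(1-wt)^n(1-w^{-1}t)^n}\right]\\
+\mathcal V(t)\left(\frac{w^{\ell}}{(1-w^{\ell}t^\ell)^n}+\frac{w^{-\ell}}{(1-w^{-\ell}t^\ell)^n}\right),
\end{multline*}
where, with $\theta_m=\pi m/\ell$, the polynomial $\mathcal V$ is the Verlinde sum
\[
\mathcal V(t)=\frac2\ell\sum_{m=1}^{\ell-1}\sin^2\theta_m\left(\sum_{r=0}^{\ell-2}\frac{\sin^2((r+1)\theta_m)}{\sin^2\theta_m}\,t^r\right)^{n}.
\]
\end{thm}

\subsection*{Methods and Related Work}
We degenerate the reflection equation algebra to a product of two quantum planes and compute invariants modulo projective modules. The invariants which survive are products of $\ell$-th powers with cup diagrams. These lift to central elements and to links, and the invariants of projective modules lift to transfers.

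Theorem~\ref{thm:main}(1) has the same shape as the theorem of Campbell and Hughes \cite{CH} on vector invariants of a cyclic group of order $p$ in characteristic $p$, and we borrow the word transfer from that subject. The closest work in method is that of Raedschelders, \v Spenko and Van den Bergh \cite{RSV}. They use Tate cohomology and the fusion category to study the Frobenius kernel of $\mathrm{SL}_2$ acting on a commutative polynomial ring. The operators on $V^{\otimes m}$ which commute with the restricted quantum group are studied in \cite{GST,Mo}, where extra generators related to the states $D_{a,b}$ appear.

We do not describe the centraliser over rings other than fields when the equality in Theorem~\ref{thm:ring}(2) fails, and we do not claim that our generating set is minimal.

\subsection*{Summary of Sections}
\begin{description}
\item[Section~\ref{sec:aw}] We define $\AW(n)$ over a ring and identify $U^{\otimes n}$ with a tensor power of the adjoint module.
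\item[Section~\ref{sec:planes}] We relate the reflection equation algebra to quantum planes.
\item[Section~\ref{sec:skein}] We recall stated skein algebras and prove Theorem~\ref{thm:ring}.
\item[Section~\ref{sec:roots}] We prove Theorem~\ref{thm:main}.
\item[Section~\ref{sec:sharp}] We prove Theorem~\ref{thm:sharp}.
\item[Section~\ref{sec:dim}] We prove Theorem~\ref{thm:hilbert}.
\end{description}

\subsection*{Notation}
We write $[m]=(q^m-q^{-m})/(q-q^{-1})\in\mathbb Z[q^{\pm1}]$ and $\A=\mathbb Z[q^{\pm1/4}]$. We call $R$ \emph{generic} if $q^{2m}-1$ is a non-zero-divisor for all $m\geq1$; for example, $\A$ is generic.

Stated skein algebras require a fourth root of $q$, so we assume that $R$ is an $\A$-algebra. This costs nothing for the statements which do not mention them, because those can be checked after a free extension of scalars. Coproducts are written in Sweedler notation, and $|\ba|=a_1+\dots+a_n$ for $\ba\in\mathbb N^n$.

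\section{Askey--Wilson Algebras over a Ring}\label{sec:aw}

In this section we fix the integral forms and simplify the adjoint action on $U^{\otimes n}$. The Hopf algebra conventions are those of \cite{CoLa}.

\subsection{Integral forms}
The following form goes back to De Concini and Procesi \cite{DP}.

\begin{defn}
The Hopf algebra $U$ is generated over $R$ by $e,f,K^{\pm1}$, with
\begin{gather*}
Ke=q^2eK,\qquad Kf=q^{-2}fK,\qquad ef-fe=(q-q^{-1})(K-K^{-1}),\\
\Delta(K)=K\otimes K,\quad \Delta(e)=e\otimes K+1\otimes e,\quad \Delta(f)=f\otimes1+K^{-1}\otimes f.
\end{gather*}
It is graded by \emph{weight}, with $e,f,K$ of weights $2,-2,0$. Its Casimir element is the central element $\Lambda=fe+qK+q^{-1}K^{-1}$.
\end{defn}

The monomials $e^af^bK^c$ form a basis of $U$. Put $\tf=Kf$, and let $\I$ be the subalgebra generated by $e,\tf,K,\Lambda$. This is the reflection equation algebra. Its generators satisfy
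\begin{equation}\label{eq:rel}
\begin{aligned}
Ke&=q^2eK,&\qquad \tf e&=K\Lambda-qK^2-q^{-1},\\
\tf K&=q^2K\tf,& q^2e\tf&=K\Lambda-q^{-1}K^2-q.
\end{aligned}
\end{equation}
A triangular change of basis shows that the elements
\begin{equation}\label{eq:basis}
e^aK^b\Lambda^c\quad(a\geq0),\qquad \tf^aK^b\Lambda^c\quad(a>0),\qquad b\in\mathbb Z,\ c\geq0,
\end{equation}
also form a basis of $U$. By \eqref{eq:rel}, those with $b\geq0$ form a basis of $\I$.

We have $\Delta(\I)\subseteq U\otimes\I$. A second algebra homomorphism $\tau\colon\I\to U\otimes\I$, called $\tau_L$ in \cite[Section 2]{CoLa}, is given by
\begin{gather*}
\tau(e)=K\otimes e,\qquad\tau(\Lambda)=1\otimes\Lambda,\qquad\tau(K)=1\otimes K-q\tf\otimes e,\\
\tau(\tf)=K^{-1}\otimes\tf-q^{-1}f\otimes\Lambda+(1+q^{-2})f\otimes K-q^{-1}f\tf\otimes e.
\end{gather*}
The coefficients lie in $\mathbb Z[q^{\pm1}]$, so $\tau$ is defined over every $R$.

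\begin{defn}
Let $A\subseteq\{1,\dots,n\}$ have largest element $j$. Put $\alpha_i=\Delta$ for $i\in A$ and $\alpha_i=\tau$ for $i\notin A$. Define $\delta_A\colon\I\to U^{\otimes n}$ by
\[
\delta_A(X)=\big((\id^{\otimes(j-2)}\otimes\alpha_{j-1})\circ\dots\circ(\id\otimes\alpha_2)\circ\alpha_1\big)(X)\otimes1^{\otimes(n-j)}.
\]
The algebra $\AW(n)\subseteq U^{\otimes n}$ is generated by the elements $\Lambda_A=\delta_A(\Lambda)$.
\end{defn}

\subsection{The adjoint action}
Whenever we speak of modules, we assume that $q^2-1$ is a non-zero-divisor in $R$. A \emph{module} is then a $U$-module, free over $R$, on which $e$ and $f$ act as $(q-q^{-1})E$ and $(q-q^{-1})F$ for some operators $E$ and $F$. Its invariants are
\[
M^U=\{\,v\in M\mid Ev=Fv=0,\ Kv=v\,\}.
\]

The adjoint action on $U^{\otimes n}$ is
\[
h\rhd X=\sum\Delta^{(n-1)}(h_{(1)})\,X\,\Delta^{(n-1)}(S(h_{(2)})).
\]
It makes $U^{\otimes n}$ a module algebra in the above sense, because $U$ is commutative modulo $q-q^{-1}$. Its invariants form $\Cen(n)$. For $n=1$ we call this module $U_\ad$, and
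\[
E\rhd X=(EX-XE)K^{-1},\qquad F\rhd X=FX-K^{-1}XKF.
\]
On the generators of $\I$ we find
\begin{equation}\label{eq:action}
\begin{gathered}
E\rhd e=F\rhd\tf=0,\qquad E\rhd K=-qe,\qquad F\rhd K=q\tf,\\
F\rhd e=-E\rhd\tf=q^{-1}\Lambda-(1+q^{-2})K.
\end{gathered}
\end{equation}
Hence $\I$ is a submodule of $U_\ad$.

The tensor power $U_\ad^{\otimes n}$ is a second module structure on the same space. We always regard $\I^{\otimes n}$ as a submodule of this one. To compare the two structures, put $\iota_j(X)=\Delta^{(j-1)}(X)\otimes1^{\otimes(n-j)}$. On $\I$ this map agrees with $\delta_{\{1,\dots,j\}}$.

\begin{lem}\label{lem:mu}
The map
\[
\mu\colon U_\ad^{\otimes n}\to U^{\otimes n},\qquad X_1\otimes\dots\otimes X_n\mapsto\iota_1(X_1)\cdots\iota_n(X_n),
\]
is bijective over every $R$, and so is its analogue for any quotient Hopf algebra of $U$. When $q^2-1$ is a non-zero-divisor, it is an isomorphism of modules.
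\end{lem}

\begin{proof}
For $Y\in U^{\otimes(n-1)}$ and $X\in U$, consider the map
\[
Y\otimes X\mapsto(Y\otimes1)\iota_n(X)=\sum Y\Delta^{(n-2)}(X_{(1)})\otimes X_{(2)}.
\]
Its inverse is $Y\otimes X\mapsto\sum Y\Delta^{(n-2)}(S(X_{(1)}))\otimes X_{(2)}$, so bijectivity follows by induction on $n$. The antipode axiom gives $h\rhd(Y\otimes1)=(h\rhd Y)\otimes1$. Hence each $\iota_j$ is a module map. The multiplication of $U^{\otimes n}$ is a module map as well.
\end{proof}

Put $\LL=\mu(\I^{\otimes n})$. By \eqref{eq:basis} it is a direct summand of $U^{\otimes n}$ over $R$, and $\LL_R=R\otimes_\A\LL_\A$. The next lemma is an integral version of a result of Joseph and Letzter \cite{JL}.

\begin{lem}\label{lem:lf}
If $R$ is generic, every element of $U^{\otimes n}$ killed by a power of $E$ lies in $\LL$.
\end{lem}

\begin{proof}
Call the exponent $b$ in \eqref{eq:basis} the \emph{level}. By \eqref{eq:rel},
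\begin{align*}
E\rhd(e^aK^b\Lambda^c)&=-q^b[b]\,e^{a+1}K^{b-1}\Lambda^c,\\
E\rhd(\tf^aK^b\Lambda^c)&=q^{b-1}[b]\,\tf^{a-1}K^{b-1}\Lambda^c+(\text{terms of level at least }b).
\end{align*}
Suppose that $X\in U_\ad^{\otimes n}$ has least level $b<0$ in the $i$-th factor. The part of $EX$ of level $b-1$ in that factor arises only from the action of $E$ on that factor. It is nonzero, because $[b]$ is a non-zero-divisor and distinct basis elements give distinct leading terms above. By induction no power of $E$ kills $X$. Now apply Lemma~\ref{lem:mu}.
\end{proof}

\section{The Reflection Equation Algebra and Quantum Planes}\label{sec:planes}

In this section we describe the associated graded module of $\I^{\otimes n}$ by cup diagrams.

\subsection{Cup vectors}
The quantum plane $P=R\langle x,y\rangle/(yx-qxy)$ is a module algebra. The monomial $x^ay^b$ has weight $a-b$, the element $K$ acts on it by $q^{a-b}$, and
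\begin{equation}\label{eq:plane}
E(x^ay^b)=[b]\,x^{a+1}y^{b-1},\qquad F(x^ay^b)=[a]\,x^{a-1}y^{b+1}.
\end{equation}
Let $P_b$ be its part of degree $b$, and let $V=P_1$.

Tensor products of the $P_b$ are graded by weight and carry Lusztig's divided powers $E^{(i)}=E^i/[i]!$ and $F^{(i)}=F^i/[i]!$, obtained by base change from $\A$. We call them, and their direct summands with respect to this structure, \emph{divided power modules}. They are braided \cite{Lu}: for $v$ of weight $\lambda$ and $v'$ of weight $\nu$,
\begin{equation}\label{eq:braid}
c(v\otimes v')=\sum_{i\geq0}q^{(\lambda+2i)(\nu-2i)/2+i(i-1)/2}(q-q^{-1})^i\,F^{(i)}v'\otimes E^iv.
\end{equation}
The vector $\omega=y\otimes x-q\,x\otimes y$ is invariant.

\begin{defn}
A \emph{cup vector} in $V^{\otimes m}$ is a vector obtained from some $x^{\otimes a}\otimes y^{\otimes b}$ by repeatedly inserting $\omega$ at any position. Each copy of $\omega$ is a \emph{cup}, and the $a+b$ original factors are the \emph{through strands}. A cup vector with no through strands is \emph{closed}.
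\end{defn}

Let $M=P_{b_1}\otimes\dots\otimes P_{b_N}$. It is a quotient of $V^{\otimes m}$, where $m=\sum b_i$ and the factors are grouped into $N$ blocks. Let $M^\cl$ be the span of the images of the closed cup vectors. The following basis is classical; see \cite{FK}.

\begin{lem}\label{lem:cups}
\leavevmode
\begin{enumerate}
\item The cup vectors having no cup inside a block form a basis of $M$.
\item A vector of weight $s$ killed by all $E^{(i)}$ with $i\geq1$ is a linear combination of cup vectors with through strands $x^{\otimes s}$.
\item If $R$ is generic, then $M^U=M^\cl$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M(s)$ be the span of the cup vectors with at most $s$ through strands. By the identity $y\otimes x=q\,x\otimes y+\omega$ and induction on $s$, inserting cups into any element of $V^{\otimes s}$ gives an element of $M(s)$. In particular $M(s)$ is a submodule, stable under the divided powers, and $M(m)=M$.

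If a block contains a cup, it contains a cup with adjacent ends, and the vector vanishes in $M$. Writing $y$ at the left end of each cup and $x$ at its right end gives a bijection from cup vectors to words of length $m$. The vectors in (1) correspond to the words with no factor $yx$ inside a block. There are $\prod(b_i+1)$ of these, which is the rank of $M$. This proves (1).

It follows that $M(s)/M(s-1)$ is a direct sum of copies of $P_s$, one for each admissible arrangement of cups. Since $E^{(b)}(x^ay^b)=x^{a+b}$, the only vectors of $P_s$ killed by all the $E^{(i)}$ are the multiples of $x^s$. This gives (2).

If $R$ is generic, an invariant vector has weight zero and is killed by all the $E^{(i)}$. So (3) follows from (2).
\end{proof}

\subsection{The associated graded algebra}
By \eqref{eq:action}, there is a module map $\kappa\colon V\otimes V\to\I$ with
\[
\kappa(x\otimes x)=e,\quad\kappa(x\otimes y)=\Lambda-q^{-1}K,\quad\kappa(y\otimes x)=-K,\quad\kappa(y\otimes y)=-\tf.
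\]
Note that $\kappa(\omega)=-q\Lambda$.

Filter $\I$ by giving $e,\tf,K,\Lambda$ degree one. By \eqref{eq:rel} and \eqref{eq:basis}, the algebra $\gr\I$ is presented by the centrality of $\Lambda$ and the relations \eqref{eq:rel} without their constant terms. Its part of degree $a$ is free of rank $(a+1)^2$.

Give $P\otimes P$ the braided product \cite{Ma}, using $q^{-ab/2}c$ to exchange $P_a$ and $P_b$. Write $x_1,y_1$ and $x_2,y_2$ for the generators of the two factors. Then
\begin{equation}\label{eq:cross}
\begin{gathered}
x_2x_1=x_1x_2,\qquad y_2y_1=y_1y_2,\qquad x_2y_1=q^{-1}y_1x_2,\\
y_2x_1=q^{-1}x_1y_2+(1-q^{-2})y_1x_2.
\end{gathered}
\end{equation}
Let $G$ be the subalgebra $\bigoplus_aG_a$, where $G_a=P_a\otimes P_a$. Realising braided matrices in two quantum planes is an idea from \cite{Ma}. We need it over an arbitrary ring.

\begin{prop}\label{prop:gr}
There is an isomorphism of graded module algebras $\gr\I\cong G$ under which
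\[
e=x_1x_2,\qquad K=-y_1x_2,\qquad\tf=-y_1y_2,\qquad\Lambda=x_1y_2-q^{-1}y_1x_2.
\]
\end{prop}

\begin{proof}
Use these formulas to define four elements of $G$. From \eqref{eq:cross} we get $\Lambda v_1=q^{-1}v_1\Lambda$ and $\Lambda v_2=qv_2\Lambda$ for $v\in\{x,y\}$. Thus $\Lambda$ is central in $G$, and $K\Lambda=-q^{-1}y_1\Lambda x_2$. We also get $K^2=q^{-1}y_1^2x_2^2$ and
\begin{align*}
Ke=q^2eK&=-qx_1y_1x_2^2,& \tf e&=-y_1(q^{-1}\Lambda+y_1x_2)x_2,\\
\tf K=q^2K\tf&=qy_1^2x_2y_2,& q^2e\tf&=-y_1(q^{-1}\Lambda+q^{-2}y_1x_2)x_2.
\end{align*}
So the relations of $\gr\I$ hold, and we have an algebra map $\gr\I\to G$. In degree one it is the inverse of $\kappa$, so it is a module map. It is surjective because the braiding is invertible, which gives $G_aG_1=G_{a+1}$. Both sides are free of rank $(a+1)^2$ in degree $a$, so it is bijective.
\end{proof}

Filter $\I^{\otimes n}$ by total degree. Then
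\[
\gr\I^{\otimes n}=\bigoplus_{\ba\in\mathbb N^n}G_\ba,\qquad G_\ba=G_{a_1}\otimes\dots\otimes G_{a_n}.
\]
We refer to the class in degree $d$ of an element of degree at most $d$ as its \emph{symbol}. Let $\kappa_\ba\colon V^{\otimes2|\ba|}\to\I^{\otimes n}$ be the map which applies $\kappa$ to consecutive pairs of factors, then multiplies the first $a_1$ results, the next $a_2$, and so on.

\begin{cor}\label{cor:lift}
Every element of $G_\ba^\cl$ is the symbol of $\kappa_\ba(v)$ for some linear combination $v$ of closed cup vectors.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:gr}, the symbol of $\kappa_\ba(v)$ is the image in $G_\ba$ of $\sigma(v)$, where $\sigma$ is a unit multiple of a product of braidings on $V^{\otimes2|\ba|}$. By Lemma~\ref{lem:cups}(2) with $s=0$, the automorphism $\sigma^{-1}$ preserves the span of the closed cup vectors.
\end{proof}

\section{Skein Algebras}\label{sec:skein}

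In this section we recall what is known for generic $q$ and pass from there to an arbitrary ring.

\subsection{Stated skein algebras}
The algebra $\Sk(\Sigma_{0,n+1})$ is spanned by framed links in the thickened surface. A crossing equals $q^{1/2}$ times one smoothing plus $q^{-1/2}$ times the other, and a trivial loop equals $-q-q^{-1}$. Place the $n$ punctures of the disc on a horizontal line. The curve $s_A$ encloses the punctures in $A$ and passes below the others. Bullock \cite{Bu} proved that the $s_A$ generate the skein algebra over $\mathbb Z[q^{\pm1/2}]$, and hence over every $R$.

The stated skein algebra $\Skst$ of the disc with one marked edge \cite{Le} is spanned by the elements $T(v)$. Here $T$ is a tangle with $m$ endpoints on the edge, ordered by height, and $T(v)$ is linear in $v\in V^{\otimes m}$. Stacking tangles corresponds to tensoring states. The two states are named $x$ and $y$ in such a way that the boundary relation reads
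\begin{equation}\label{eq:boundary}
q^{1/4}\,T(v\otimes\omega\otimes v')=T'(v\otimes v'),
\end{equation}
where $T'$ is obtained from $T$ by joining the two endpoints that carry $\omega$.

By \cite{Le}, the $R$-module $\Skst$ has a basis which is independent of $R$ and contains the basis of multicurves of $\Sk(\Sigma_{0,n+1})$. In particular the latter is a subalgebra. Let $\beta_A$ be the arc which closes up to $s_A$, and put $\beta_j=\beta_{\{1,\dots,j\}}$. By \cite{CL}, the stated arcs $\beta_{\{i\}}(v)$ generate $\Skst$ over $\A$.

We use the following result. It combines the identification of $\Skst$ with a braided tensor power of $\I$, due to Costantino and L\^e \cite{CL}, with the unbraiding map of Cooke and Lacabanne. See \cite[Propositions 3.7 and 3.12, and the proofs of Proposition 5.9 and Theorem 5.11]{CoLa}.

\begin{thm}[\cite{CL,CoLa}]\label{thm:known}
Over $\mathbb C(q^{1/4})$ there is an injective algebra homomorphism $\Phi\colon\Skst\to U^{\otimes n}$ such that
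\begin{enumerate}
\item for every tangle $T$, the map $v\mapsto\Phi(T(v))$ is a module map;
\item $\Phi(\beta_A(v))=q^{-5/4}\,\delta_A(\kappa(v))$ for all $A$ and all $v\in V\otimes V$.
\end{enumerate}
In particular $\Phi(s_A)=-\Lambda_A$.
\end{thm}

\subsection{The isomorphism over a ring}

\begin{prop}\label{prop:stated}
For every $R$, the map $\Phi$ induces an isomorphism of algebras $\Skst\to\LL$.
\end{prop}

\begin{proof}
First let $R=\A$. Since $\Skst$ is free over $\A$, it embeds in its extension to $\mathbb C(q^{1/4})$, and $\Phi$ is injective on it. By Theorem~\ref{thm:known}(2), $\Phi$ sends its generators into $U_\A^{\otimes n}$. By Theorem~\ref{thm:known}(1), each element of the image is killed by a power of $E$. So the image lies in $\LL_\A$, by Lemma~\ref{lem:lf}.

Conversely, let $T_\ba$ be the stacked tangle $\beta_1^{a_1}\cdots\beta_n^{a_n}$. Then
\begin{equation}\label{eq:Ta}
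\Phi(T_\ba(v))=q^{-5|\ba|/4}\,\mu(\kappa_\ba(v)),
\end{equation}
and these elements span $\LL_\A$. So $\Phi$ is an isomorphism onto $\LL_\A$. Both sides commute with base change, which gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Part (1) follows from Proposition~\ref{prop:stated} and Bullock's theorem. The inclusion $\AW(n)\subseteq\Cen(n)$ holds over $\A$ by Theorem~\ref{thm:known}(1), and therefore over every $R$.

If $v$ is a closed cup vector, then $T_\ba(v)$ is a unit multiple of a link, by \eqref{eq:boundary}. Together with \eqref{eq:Ta} and Corollary~\ref{cor:lift}, this shows that whenever $q^2-1$ is a non-zero-divisor,
\begin{equation}\label{eq:lift}
\text{every element of $G_\ba^\cl$ is the symbol of an element of $\mu^{-1}(\AW(n))$.}
\end{equation}

Suppose that $R$ is generic and let $X\in\Cen(n)$. By Lemma~\ref{lem:lf}, $\mu^{-1}(X)$ is an invariant element of $\I^{\otimes n}$. Its symbol lies in $\bigoplus G_\ba^\cl$ by Lemma~\ref{lem:cups}(3). By \eqref{eq:lift} we can lower its degree by subtracting an element of $\mu^{-1}(\AW(n))$. Induction on the degree gives $X\in\AW(n)$.

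Conversely, suppose that $r(q^{2m}-1)=0$ with $r\neq0$ and $m\geq1$. Then $X=rK^{-m}\otimes1^{\otimes(n-1)}$ is central. We have $\mu(X)=X$ and $X\notin\I^{\otimes n}$. So $X$ does not lie in $\LL$, which contains $\AW(n)$.
\end{proof}

\section{The Centraliser at Roots of Unity}\label{sec:roots}

From now on $R=\Bbbk$ is a field and $q^2$ has order $\ell\geq2$. Thus $[m]=0$ exactly when $\ell\mid m$. In this section we first find the invariants of each $G_\ba$ and then lift them.

\subsection{The transfer}
In any module, a vector $v$ with $Kv=q^sv$ satisfies
\begin{equation}\label{eq:comm}
\begin{aligned}
EF^rv&=F^rEv+[r][s-r+1]F^{r-1}v,\\
FE^rv&=E^rFv-[r][s+r-1]E^{r-1}v.
\end{aligned}
\end{equation}
The subalgebra $Z_0$ is a central Hopf subalgebra of $U$ \cite{DK}, since the $q$-binomial theorem gives
\[
\Delta(e^\ell)=e^\ell\otimes K^\ell+1\otimes e^\ell,\qquad\Delta(f^\ell)=f^\ell\otimes1+K^{-\ell}\otimes f^\ell.
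\]
Let $\ell'$ be the order of $q$; it is nonzero in $\Bbbk$. All our modules are modules over the finite-dimensional Hopf algebra
\[
\mathfrak u=U/(E^\ell,\,F^\ell,\,K^{\ell'}-1),
\]
and \emph{projective} will mean projective over $\mathfrak u$. We use three standard facts about finite-dimensional Hopf algebras \cite{LS}. Projective modules are injective, a tensor product with a projective factor is projective, and the space of left integrals is one-dimensional.

The transfer is the action of the nonzero element
\[
\Tr=E^{\ell-1}F^{\ell-1}\cdot\frac1{\ell'}\sum_{i=0}^{\ell'-1}K^i\ \in\ \mathfrak u.
\]
Clearly $K\cdot\Tr=\Tr$ and $E\cdot\Tr=0$. Also $F\cdot\Tr=0$, by \eqref{eq:comm} with $r=\ell-1$ and $s=2-2\ell$. So $\Tr$ is a left integral, and for any module we may put
\[
H(M)=M^U/\Tr M.
\]
This is an additive functor. It vanishes on $\mathfrak u$ by the uniqueness of integrals, and hence on every projective module.

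\begin{defn}
A \emph{reduction} is a surjective module map with projective kernel.
\end{defn}

A reduction splits, so it induces an isomorphism on $H$. Composites and tensor products of reductions are again reductions.

\begin{lem}\label{lem:red}
\leavevmode
\begin{enumerate}
\item The module $P_{j\ell-1}$ is projective for every $j\geq1$.
\item The multiplication $P_{j\ell}\otimes P_b\to P_{j\ell+b}$ is a reduction for all $j,b\geq0$.
\item The space $P_{2J\ell}^U$ is spanned by the monomials $x^{i\ell}y^{(2J-i)\ell}$ with $0\leq i\leq2J$. If $0<r<\ell$, then $P_{2J\ell+r}^U=0$.
\item If $0\leq r_i<\ell$ for all $i$, then as a divided power module
\[
G_\br\cong\bigoplus_{r=0}^{\ell-2}P_r^{\oplus N_r(\br)}\oplus Q,
\]
where $Q$ is projective. The summands $P_0$ lie in $G_\br^\cl$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:plane}, $P_{j\ell-1}$ is the direct sum of the $\ell$-dimensional submodules $Y=x^{i\ell}y^{(j-1-i)\ell}P_{\ell-1}$ for $0\leq i<j$. Let $M\to Y$ be a surjection of $\mathfrak u$-modules. Lift the lowest monomial of $Y$ to an eigenvector $v$ of $K$. The vector $E^{\ell-1}v$ is killed by $E$, so it generates a submodule of dimension at most $\ell$. By \eqref{eq:plane} this submodule maps onto $Y$. Hence the surjection splits.

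(2) Let $a,b\geq1$. By Lemma~\ref{lem:cups}(1), the kernel of $P_a\otimes P_b\to P_{a+b}$ has as a basis the $ab$ basis vectors with at least one cup. These lie in the image of the map $p\otimes p'\mapsto p\,\omega\,p'$ on $P_{a-1}\otimes P_{b-1}$. So the sequence
\begin{equation}\label{eq:CG}
0\to P_{a-1}\otimes P_{b-1}\to P_a\otimes P_b\to P_{a+b}\to0
\end{equation}
is exact. For $a=j\ell$ its left term is projective by (1). If $j=0$ or $b=0$, the multiplication is an isomorphism.

(3) This is immediate from \eqref{eq:plane}.

(4) This is the usual decomposition of a tilting module \cite{An}. For $b=1$ and $a\leq\ell-2$, the sequence \eqref{eq:CG} is split by the Jones--Wenzl idempotent on $a+1$ strands. By induction, $P_r$ is a summand of $V^{\otimes r}$ for $r<\ell$. By induction and (1), each $V^{\otimes m}$ has a decomposition of the stated form. The Krull--Schmidt theorem gives the same for its summand $G_\br$. The last assertion is Lemma~\ref{lem:cups}(2) with $s=0$.
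\end{proof}

\subsection{Invariants of the graded pieces}
Let $\mathfrak z\subseteq G_\ell$ be the span of the symbols of $e^\ell$, $K^\ell$ and $\tf^\ell$. These elements are central in $U$, so $\mathfrak z$ consists of invariants. For $\bj\in\mathbb N^n$, put
\[
\mathfrak z^\bj=\mathfrak z^{j_1}\otimes\dots\otimes\mathfrak z^{j_n}\subseteq G_{\ell\bj},
\]
where the powers are taken in the algebra $G$. The following is the key step.

\begin{prop}\label{prop:key}
Write $\ba=\ell\bj+\br$ with $0\leq r_i<\ell$. Then
\[
G_\ba^U=\mathfrak z^\bj\cdot G_\br^\cl+\Tr G_\ba,
\]
where the product is taken factor by factor in $G^{\otimes n}$.
\end{prop}

\begin{proof}
Put $J=|\bj|$. We construct two reductions, both preserving weights:
\begin{equation}\label{eq:roof}
G_\ba\xleftarrow{\ \rho\ }G_{\ell\bj}\otimes G_\br\xrightarrow{\ \pi\otimes\id\ }P_{2J\ell}\otimes G_\br.
\end{equation}

The map $\rho$ first uses the braiding $c$ to reorder the factors as $\bigotimes_i(G_{\ell j_i}\otimes G_{r_i})$, and then multiplies in $G$. Each multiplication $G_{\ell j}\otimes G_r\to G_{\ell j+r}$ is an isomorphism followed by the tensor square of $P_{\ell j}\otimes P_r\to P_{\ell j+r}$. So $\rho$ is a reduction, by Lemma~\ref{lem:red}(2). A weight vector in $\mathfrak z^{j_i}$ is killed by $E$ and has weight in $2\ell\mathbb Z$, and all weights of $G$ are even. By \eqref{eq:braid}, braiding such a vector past an element of $G$ is therefore the ordinary flip. Hence
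\begin{equation}\label{eq:rho}
\rho(z\otimes v)=z\cdot v\qquad\text{for }z\in\mathfrak z^\bj,\ v\in G_\br.
\end{equation}

The map $\pi\colon G_{\ell\bj}\to P_{2J\ell}$ multiplies all $2n$ factors in $P$. It is a reduction, again by Lemma~\ref{lem:red}(2). The relations \eqref{eq:cross} remain true in $P$ when the subscripts are dropped, so the multiplication $G\to P$ is an algebra map. It sends $e^\ell$, $K^\ell$ and $\tf^\ell$ to nonzero multiples of $x^{2\ell}$, $x^\ell y^\ell$ and $y^{2\ell}$. By Lemma~\ref{lem:red}(3),
\begin{equation}\label{eq:pi}
\pi(\mathfrak z^\bj)=P_{2J\ell}^U.
\end{equation}

Parts (2) and (4) of Lemma~\ref{lem:red} give
\[
H(P_{2J\ell}\otimes G_\br)\cong\bigoplus_{r=0}^{\ell-2}H(P_{2J\ell+r})^{\oplus N_r(\br)}.
\]
By part (3) only $r=0$ contributes. So this space is spanned by the classes of $P_{2J\ell}^U\otimes G_\br^\cl$. Since $H(\pi\otimes\id)$ is an isomorphism, \eqref{eq:pi} shows that the invariants $\mathfrak z^\bj\otimes G_\br^\cl$ span $H(G_{\ell\bj}\otimes G_\br)$. Finally, apply the isomorphism $H(\rho)$ and use \eqref{eq:rho}.
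\end{proof}

\subsection{Lifting to the centraliser}
Let $Z_+=\Bbbk[e^\ell,\tf^\ell,K^\ell]$, a subalgebra of $Z_0\cap\I$.

\begin{prop}\label{prop:filtered}
With products taken factor by factor,
\[
(\I^{\otimes n})^U=Z_+^{\otimes n}\cdot\mu^{-1}(\AW(n))+\Tr(\I^{\otimes n}).
\]
Moreover $\gr\big((\I^{\otimes n})^U\big)=\bigoplus_\ba G_\ba^U$.
\end{prop}

\begin{proof}
Multiplication by a central element is an endomorphism of $U_\ad$, so the right-hand side consists of invariants. By \eqref{eq:lift}, each element of $\mathfrak z^\bj\cdot G_\br^\cl$ is the symbol of an element of the first summand. Each element of $\Tr G_\ba$ is the symbol of an element of the second. By Proposition~\ref{prop:key}, every element of $G_\ba^U$ is therefore the symbol of an element of the right-hand side. The symbol of an invariant is invariant, so both assertions follow by induction on the degree.
\end{proof}

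\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Each $\iota_j$ maps $Z_0$ into the central subalgebra $Z_0^{\otimes n}$. Hence for $z\in Z_0^{\otimes n}$ we have $\mu(z)\in Z_0^{\otimes n}$ and $\mu(zX)=\mu(z)\mu(X)$. Applying $\mu$ to Proposition~\ref{prop:filtered} gives
\begin{equation}\label{eq:LU}
\LL^U=\mu(Z_+^{\otimes n})\cdot\AW(n)+\Tr\LL.
\end{equation}
By \eqref{eq:basis}, every element of $U_\ad^{\otimes n}$ is brought into $\I^{\otimes n}$ by a power of $K^\ell\otimes\dots\otimes K^\ell$. The image of this element under $\mu$ is a central unit, and it is a scalar multiple of $\Phi(\zeta)$. Therefore
\begin{equation}\label{eq:loc}
\Cen(n)=\LL^U[\Phi(\zeta)^{-1}].
\end{equation}
Since $\Tr$ is linear over the centre, \eqref{eq:LU} and \eqref{eq:loc} prove (1).

For (2), note that $\Phi$ sends the $3n$ powers of arcs in the definition of $\Skinv$ to nonzero multiples of $\iota_j(e^\ell)$, $\iota_j(K^\ell)$ and $\iota_j(\tf^\ell)$. These generate the algebra $\mu(Z_+^{\otimes n})$. By Theorem~\ref{thm:known}(1), $\Phi$ sends tangles with invariant states into $\LL^U$. Their images span a space which contains $\AW(n)$, as one sees by taking links. This space also contains $\Tr\LL$, because
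\[
\Tr\Phi(T(v))=\Phi(T(\Tr v))
\]
and $\Tr v$ is invariant. By \eqref{eq:LU} and Proposition~\ref{prop:stated}, $\Phi$ restricts to an isomorphism $\Skinv\to\LL^U$. Now use \eqref{eq:loc}.
\end{proof}

\begin{cor}\label{cor:finite}
The algebra $\Cen(n)$ is generated by the $\Lambda_A$, the elements $e^\ell,f^\ell,K^{\pm\ell}$ of each tensor factor, and the transfers $\Tr(X_1\otimes\dots\otimes X_n)$ in which each $X_i$ is $e^aK^b$ or $f^aK^b$ with $0\leq a,b<\ell$.
\end{cor}

\begin{proof}
By \eqref{eq:basis}, these monomials span $U$ over the central subalgebra $Z_0[\Lambda]$. The Casimir element of the $i$-th factor is $\Lambda_{\{i\}}$. The claim follows from Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Invariant states in characteristic zero}
The coproduct gives
\[
F^{(b)}x^{\otimes(a+b)}=F^{(b)}x^{\otimes(a+b-1)}\otimes x+q^{-a}F^{(b-1)}x^{\otimes(a+b-1)}\otimes y.
\]
Define $D_{a,b}$ for all $a,b\geq0$ by the sum in Theorem~\ref{thm:main}(3). By induction, $D_{a,b}=F^{(b)}x^{\otimes(a+b)}$. So the $D_{a,b}$ with $a+b=s$ form a basis of the Weyl module $W_s\subseteq V^{\otimes s}$, and
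\[
ED_{a,b}=[a+1]D_{a+1,b-1},\qquad FD_{a,b}=[b+1]D_{a-1,b+1}.
\]
It follows that, for even $s>0$, the space $W_s^U$ is spanned by those $D_{a,b}$ with $a+b=s$ which are listed in the theorem.

We recall the structure of tilting modules in characteristic zero \cite[Section~2]{AT}. Let $Y$ be an indecomposable summand of the divided power module $V^{\otimes m}$, with highest weight $s$. Its highest weight vector generates a copy of $W_s$. This copy is either all of $Y$ or the unique maximal submodule of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
A tangle has an even number $m$ of endpoints. Let $Y$ be a summand of $V^{\otimes m}$ as above, so that $s$ is even. By Lemma~\ref{lem:cups}(2), the highest weight vector of $Y$ is $\psi(x^{\otimes s})$, where $\psi\colon V^{\otimes s}\to V^{\otimes m}$ is a linear combination of maps which insert cups. The map $\psi$ sends $W_s$ isomorphically onto its copy in $Y$.

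On a weight vector, $[F,E^{(\ell)}]$ acts as a multiple of $E^{\ell-1}$, and $[E,F^{(\ell)}]$ as a multiple of $F^{\ell-1}$. So $Y^U$ is stable under $E^{(\ell)}$ and $F^{(\ell)}$, and hence under all divided powers. If $s>0$ it is a proper submodule, because $F$ does not kill $x^{\otimes s}$. In all cases $Y^U\subseteq\psi(W_s)$, and so $Y^U=\psi(W_s^U)$.

By \eqref{eq:boundary}, an element $T(\psi(v))$ is a linear combination of elements $T'(v)$ for other tangles $T'$. These are links if $s=0$. Otherwise $v\in W_s^U$ is a combination of the listed states.
\end{proof}

\section{When Closed Skeins Suffice}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We use some standard facts \cite{DK}, which can be checked on the basis \eqref{eq:basis} for every $\ell\geq2$ and every field. The algebras $U^{\otimes n}$ are domains. The centre of $U$ is $Z_0[\Lambda]$, and $U$ has rank $\ell^2$ over it. Finally, the identity $f^\ell e^\ell=\prod_{i=0}^{\ell-1}(\Lambda-q^{2i+1}K-q^{-2i-1}K^{-1})$ gives
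\begin{equation}\label{eq:cheb}
\mathsf T_\ell(\Lambda)=f^\ell e^\ell+q^\ell(K^\ell+K^{-\ell}),
\end{equation}
where $\mathsf T_\ell$ is the monic polynomial with $\mathsf T_\ell(z+z^{-1})=z^\ell+z^{-\ell}$.

In particular, $\AW(n)$ and the centre of $U^{\otimes n}$ generate the algebra $Z_0^{\otimes n}\AW(n)$. For $n=1$ this algebra is $\Cen(1)$.

\subsection{Two tensor factors}

\begin{prop}\label{prop:two}
We have $\Cen(2)=Z_0^{\otimes2}\AW(2)$.
\end{prop}

\begin{proof}
Put $B=Z_0^{\otimes2}\AW(2)=Z_0^{\otimes2}[\Lambda_1,\Lambda_2,\Lambda_{12}]$, where $\Lambda_{12}=\Delta(\Lambda)$. We first show that this commutative domain is normal.

Let $a_i,b_i,k_i$ denote $e^\ell,f^\ell,K^\ell$ in the $i$-th factor. By \eqref{eq:cheb}, the values of $\mathsf T_\ell$ at $\Lambda_1,\Lambda_2,\Lambda_{12}$ are
\begin{align*}
t_i&=a_ib_i+q^\ell(k_i+k_i^{-1})\qquad(i=1,2),\\
t_3&=(a_1k_2+a_2)(b_1+k_1^{-1}b_2)+q^\ell(k_1k_2+k_1^{-1}k_2^{-1}).
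\end{align*}
So $B$ is a quotient of $\widetilde B=Z_0^{\otimes2}[X_1,X_2,X_3]/(\mathsf T_\ell(X_i)-t_i)$. This ring is finite and free over $Z_0^{\otimes2}$, and hence Cohen--Macaulay.

Put $p=a_2b_1-k_1^{-1}k_2a_1b_2$. The Jacobian minors of $(t_1,t_2,t_3)$ with respect to $(a_1,b_1,a_2)$ and $(a_1,b_1,b_2)$ are $-b_2p$ and $-a_2p$. Thus the only divisor on which the Jacobian could drop rank is the irreducible divisor $p=0$. On its subvariety $a_1=b_1=b_2=0$, the minor with respect to $(b_1,b_2,k_1)$ is $\pm a_2^2(1-k_1^{-2})$, which is not identically zero. So $\widetilde B$ is smooth in codimension one, and it is normal by Serre's criterion. As $B$ contains $Z_0^{\otimes2}$, it is the quotient of $\widetilde B$ by a minimal prime. Hence $B$ is normal.

Next let $\mathcal D$ be the division ring of fractions of $U^{\otimes2}$. It has dimension $\ell^4$ over its centre $\mathcal Q$, and $\mathcal Q\subseteq\operatorname{Frac}B$. The elements $\Delta(K)$ and $\Delta(e)$ commute up to $q^2$ and have central $\ell$-th powers. So they generate a central simple $\mathcal Q$-algebra of dimension $\ell^2$. Its centraliser $\mathcal D'$ is central simple of dimension $\ell^2$, and it contains $\Cen(2)$.

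Grade $U^{\otimes2}$ by the weight in the first factor. The top weight of $\Lambda_{12}^i$ is $2i$, while central elements have all their weights in $2\ell\mathbb Z$. So $1,\Lambda_{12},\dots,\Lambda_{12}^{\ell-1}$ are linearly independent over $\mathcal Q$, and $\mathcal Q[\Lambda_{12}]$ is a maximal subfield of $\mathcal D'$. An element of $\Cen(2)$ commutes with $\Lambda_{12}$, so it lies in $\mathcal Q[\Lambda_{12}]=\operatorname{Frac}B$. It is also integral over $Z_0^{\otimes2}$, and therefore lies in $B$.
\end{proof}

\subsection{Three or more tensor factors}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The cases $n\leq2$ have been treated. For $n\geq3$ the value $j=1$ lies in the stated range, so it is enough to prove the last assertion.

Let $\overline U=U/(e^\ell,f^\ell)$, a quotient Hopf algebra graded by weight. The image of $Z_0^{\otimes n}\AW(n)$ in $\overline U^{\otimes n}$ has weight zero. It therefore suffices to find an element of $\Cen(n)$ of weight $2j\ell$ whose image in $\overline U^{\otimes n}$ is nonzero.

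Choose $a_1=\ell-1$ and $0\leq a_2,\dots,a_n<\ell$ with $a_2+\dots+a_n=j\ell$. The element $X=e^{a_1}\otimes\dots\otimes e^{a_n}$ of $U_\ad^{\otimes n}$ is killed by $E$ and has weight $2(j+1)\ell-2$. By \eqref{eq:comm}, $F^{\ell-1}X$ is an invariant of weight $2j\ell$. Its component of weight zero in the first factor is
\[
(F^{\ell-1}\rhd e^{\ell-1})\otimes e^{a_2}\otimes\dots\otimes e^{a_n}.
\]
The first factor has degree at most $\ell-1$ in $\I$, and its symbol is $F^{\ell-1}(x^{\ell-1}\otimes x^{\ell-1})$. This symbol is nonzero, since it contains the term $[\ell-1]!\,y^{\ell-1}\otimes x^{\ell-1}$. Elements of $\I$ of degree less than $\ell$ are combinations of monomials $e^af^bK^c$ with $a,b<\ell$, so they inject into $\overline U$. Hence $F^{\ell-1}X$ has nonzero image in $\overline U^{\otimes n}$. By Lemma~\ref{lem:mu} the same is true of
\[
\mu(F^{\ell-1}X)=F^{\ell-1}\rhd\big(\iota_1(e)^{a_1}\cdots\iota_n(e)^{a_n}\big)\in\Cen(n).\qedhere
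\]
\end{proof}

\section{Graded Dimensions}\label{sec:dim}

In this section we compute the Hilbert series of $\Skinv\cong(\I^{\otimes n})^U$. For a finite-dimensional module $M$ graded by even weights, let $\ch M=\sum_i\dim(M_{2i})\,w^i$, where $M_{2i}$ is the part of weight $2i$. By Proposition~\ref{prop:filtered},
\[
h(w,t)=\sum_\ba t^{|\ba|}\ch G_\ba^U.
\]
The character of $M$ does not in general determine that of $M^U$. We measure the failure by the \emph{defect}
\[
d(M)=(w^\ell-2+w^{-\ell})\ch M^U-\Pi\big[(w-2+w^{-1})\ch M\big].
\]

\begin{lem}\label{lem:defect}
If $M$ is projective, then $d(M)=0$ and $\ch M$ vanishes at every complex $\ell$-th root of unity $w\neq1$.
\end{lem}

\begin{proof}
Let $M^E$ be the kernel of $E$. Since $M$ is free over $\Bbbk[E]/(E^\ell)$,
\begin{equation}\label{eq:free}
(1-w^{-\ell})\ch M^E=(1-w^{-1})\ch M.
\end{equation}
This gives the second assertion.

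Let $Y_s$ be the baby Verma module with basis $v_s,Fv_s,\dots,F^{\ell-1}v_s$, where $Ev_s=0$ and $Kv_s=q^sv_s$. By \eqref{eq:comm} there is an exact sequence
\[
0\to\Bbbk\to Y_{-2}\to Y_0\to\Bbbk\to0,
\]
in which $1\mapsto F^{\ell-1}v_{-2}$ and $v_{-2}\mapsto Fv_0$. The module $M$ is injective, so we may apply $\operatorname{Hom}_{\mathfrak u}(-,M)$ and separate weights. For each multiple $i$ of $\ell$ we obtain an exact sequence
\[
0\to M^U_{2i}\to M^E_{2i}\xrightarrow{\ F\ }M^E_{2i-2}\xrightarrow{\ F^{\ell-1}\ }M^U_{2i-2\ell}\to0.
\]
Hence $(1-w^\ell)\ch M^U=\Pi[(1-w)\ch M^E]$. Multiply by $1-w^{-\ell}$ and use \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Reductions split, so by Lemma~\ref{lem:defect} a reduction which preserves weights preserves the defect. Write $\ba=\ell\bj+\br$ and $J=|\bj|$ as before. By \eqref{eq:roof} and Lemma~\ref{lem:red},
\[
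d(G_\ba)=\sum_rN_r(\br)\,d(P_{2J\ell+r}),
\]
where only even $r\leq\ell-2$ occur.

Put $\sigma_b=w^b+w^{-b}$. Then $(w-2+w^{-1})\ch P_{2b}=\sigma_{b+1}-\sigma_b$. Take $b=J\ell+r/2$. If $0<r\leq\ell-2$, then neither $b$ nor $b+1$ is a multiple of $\ell$ and there are no invariants, so the defect is zero. If $r=0$, Lemma~\ref{lem:red}(3) gives
\[
d(P_{2J\ell})=(\sigma_{(J+1)\ell}-\sigma_{J\ell})+\sigma_{J\ell}=\sigma_{(J+1)\ell}.
\]
Summing over $\bj$ and $\br$, we find
\[
\sum_\ba t^{|\ba|}d(G_\ba)=\Big(\sum_\br N_0(\br)\,t^{|\br|}\Big)\left(\frac{w^{\ell}}{(1-w^{\ell}t^\ell)^n}+\frac{w^{-\ell}}{(1-w^{-\ell}t^\ell)^n}\right).
\]

To find $N_0(\br)$, evaluate the characters in Lemma~\ref{lem:red}(4) at $w=\exp(2\sqrt{-1}\,\theta_m)$. There $\ch Q=0$ and $\ch P_r=\sin((r+1)\theta_m)/\sin\theta_m$. The orthogonality of the discrete sine transform gives
\[
N_0(\br)=\frac2\ell\sum_{m=1}^{\ell-1}\sin^2\theta_m\prod_{i=1}^n\frac{\sin^2((r_i+1)\theta_m)}{\sin^2\theta_m}.
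\]
This vanishes when some $r_i=\ell-1$, so $\sum_\br N_0(\br)t^{|\br|}=\mathcal V(t)$. The theorem now follows from the definition of the defect and the identity
\[
\sum_{a\geq0}t^a\ch G_a=\frac{1+t}{(1-t)(1-wt)(1-w^{-1}t)}.\qedhere
\]
\end{proof}

\begin{ex}
Let $\ell=2$ and $n=3$, so that $\mathcal V(t)=1$. With $\sigma=w^2+w^{-2}$, the formula gives
\[
h(w,t)=1+3t+(12+3\sigma)t^2+(30+10\sigma)t^3+\cdots.
\]
In degree three, the spaces $\mathfrak z^\bj\cdot G_\br^\cl$ contribute $29+9\sigma$. The remaining $1+\sigma$ comes from the tangle $\beta_1\beta_2\beta_3$ in the three states $D_{5,1}$, $D_{3,3}$ and $D_{1,5}$.
\end{ex}

\end{document}
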